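\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bU}{\mathbf{U}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Linear resolutions and Lusztig's symmetries]
{Linear resolutions and positivity for Lusztig's symmetries}
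\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 17B37, 16E05}


\keywords{Lusztig's symmetries, Canonical bases, KLR algebras, Linear resolutions}

\begin{abstract}
Let $b$ be a canonical basis element of a quantum group of symmetric type, and let $T$ be any product of Lusztig's symmetries and their inverses. We prove that if $T(b)$ lies in the positive part, then up to a factor $\pm v^s$ it is the class of a KLR module whose minimal projective resolution is finite and linear. This categorifies the canonical basis expansion of $T(b)$ term by term and determines its signs. We also show that the geometric reflection functors preserve regularity, and we extend the rule of signs to the modified quantum group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a symmetric Cartan datum with index set $I$. We write $\bU$ for its quantum group over $\mathbb{Q}(v)$ and $\ff$ for Lusztig's algebra, which $x\mapsto x^+$ identifies with $\bU^+$. Let $\bB$ be the canonical basis of $\ff$, and put $q=v^{-1}$.

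The braid group acts on $\bU$ through Lusztig's symmetries $T_i$ (\cite{Lbook}). Each $T_i$ restricts to an isomorphism ${_i\ff}\to{^i\ff}$ between two subalgebras of $\ff$. For $j\neq i$ and $0\le m\le N=-a_{ij}$, it sends
$$f(i,j;m)=\sum_{r=0}^m(-1)^rq^{r(N-m+1)}\theta_i^{(r)}\theta_j\theta_i^{(m-r)}$$
to $f'(i,j;N-m)$, where $f'$ is obtained from $f$ by reversing all products.

The KLR algebras $\bR_\nu$ categorify $\ff$ (\cite{KL,R}), and their self-dual indecomposable projective modules $P_b$ correspond to the elements $b\in\bB$ (\cite{R,VV}). In finite type, Kato (\cite{Kato1}) and Brundan, Kleshchev and McNamara (\cite{BKM}) lifted the PBW bases to standard modules of finite projective dimension. For an arbitrary quiver, Xiao and Zhao (\cite{XZ}) realized $T_i:{_i\ff}\to{^i\ff}$ by a functor on perverse sheaves. Their main theorem gives a finite projective resolution of a standard module $K_m$ of class $f(i,j;m)$, and in this way categorifies the formula above.

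Several extensions have followed. Kato (\cite{Kato2}) constructed monoidal reflection functors $\TT_i$ in all symmetric types. Explicit complexes are known for a single reflection of $\theta_j^{(m)}$ (Vera \cite{Vera}, Lan \cite{Lan}) and for standard modules in type $A$ (\cite{BKS}). Murata (\cite{Mu}) stratified the module category along any reduced word, which gives finite resolutions of the corresponding standard modules. Gao and Xu (\cite{GX}) resolved the modules attached to semistable loci, among them the root modules of real Schur roots in affine type. In general these constructions do not determine the minimal resolution, and their terms may cancel in the Grothendieck group.

In this paper we determine the terms of the minimal resolution for every braid and every canonical basis element which that braid keeps in $\bU^+$. Let $g$ be a braid and $b\in\bB_\nu$, and suppose only that $T_g(b^+)\in\bU^+$. Our main result (Theorems \ref{thm:linear} and \ref{thm:braid}) says that, up to a factor $\pm v^s$, this element is the class of a module $M$ with minimal resolution
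$$0\to q^cP^c\to\cdots\to qP^1\to P^0\to M\to0,\qquad c=|g\nu|-|\nu|,$$
where each $P^k$ is a nonzero direct sum of unshifted modules $P_{b'}$. No two terms can cancel. Hence the graded Betti numbers of $M$ are the absolute values of the coefficients in the canonical basis expansion, and
$$T_g(b)\in\pm v^s\sum_{b'\in\bB}\NN[-q]\,b'.$$
The factor $\pm v^s$ is $1$ when $T_g=T_w$ for an element $w$ of the Weyl group. Thus the theorem covers all real PBW root vectors and their divided powers. The formula for $T_i(E_j)$ is the case $g=s_i$, $b=\theta_j$.

We also prove that $\TT_i$ preserves the Castelnuovo--Mumford regularity of every module of finite projective dimension in its domain, and changes the projective dimension by exactly the change in height (Theorem \ref{thm:reg}). This gives the exact length and regularity of the minimal resolutions of all $K_m$ and of all their iterated reflections.

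Finally we pass to the modified quantum group $\dot\bU$. We show that each operator $T_wT_{w'}^{-1}$ has coefficients in $\NN[-v,-v^{-1}]$ with respect to the canonical basis of $\dot\bU$. The same holds for $T_w(b)$ when $b$ belongs to the canonical basis of the modified form of a Levi subalgebra whose simple roots are kept positive by $w$ (Theorem \ref{thm:dot}).

Two natural extensions are false. The minimal resolution of an arbitrary standard module can have cancelling terms (Section \ref{sec:cancel}), and the condition on $w$ in the last statement cannot be dropped (Section \ref{sec:last}). We work in symmetric type and characteristic zero throughout. Theorem \ref{thm:dot} concerns coefficients only: we do not construct complexes in the categorification of $\dot\bU$.

We use the following earlier ideas. Regularity is computed by local cohomology, as in \cite{EG} and, for noncommutative algebras, \cite{J}. The modules $M$ come from the duality functors of Kashiwara and Park (\cite{KP}), which are close to the face functors of McNamara and Tingley (\cite{MT}). The passage to $\dot\bU$ is a variant of the thickening of Fang and He (\cite{FH}). The statement on $T_wT_{w'}^{-1}$ is an analogue of the positivity in Hecke algebras proved by Elias and Williamson (\cite{EW}) for $w'=1$ and by Gobet (\cite{G}) in general.

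\section{Quantum groups and Lusztig's symmetries}

\subsection{Quantum groups}

Our conventions are those of \cite{Lbook}. Let $Q$ be a quiver without loops on the finite set $I$. The symmetric form on $\ZZ I$ has $i\cdot i=2$, and $-i\cdot j$ is the number of edges joining $i\ne j$. For $\nu=\sum\nu_ii$ put $|\nu|=\sum\nu_i$. The algebra $\bU$ has generators $E_i$, $F_i$ and $K_\mu$ $(\mu\in\ZZ I)$, with $K_\mu E_i=v^{\mu\cdot i}E_iK_\mu$, and weights are tuples $\lambda=(\lambda_i)\in\ZZ^I$. Put $\mathcal{A}=\ZZ[v,v^{-1}]$.

Let $\sigma$ be the anti-automorphism of $\ff$ fixing every $\theta_i$. Let $\Omega$ be the ring anti-automorphism of $\bU$ which exchanges $E_i$ with $F_i$ and inverts $v$ and $K_\mu$. Thus $\Omega(x^+)=\sigma(\bar x)^-$. Lusztig's symmetric form and the twisted derivations ${_ir}$, $r_i$ satisfy
$$(\theta_ix,y)=\frac{(x,{_ir}(y))}{1-q^2},\qquad (x\theta_i,y)=\frac{(x,r_i(y))}{1-q^2},$$
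and
\begin{equation}\label{eq:comm}
[x^+,F_i]=\frac{r_i(x)^+K_i-K_{-i}\,{_ir}(x)^+}{v-v^{-1}}.
\end{equation}

The elements of $\bB$ are bar-invariant and are permuted by $\sigma$. They satisfy
\begin{equation}\label{eq:orth}
(b,b')\in\delta_{bb'}+q\NN[[q]].
\end{equation}
Let $\bB^*=\{b^*\}$ be the dual basis. For $x\in\ff$, let $\ord x$ be the least order at $q=0$ of a coefficient of $x$ in $\bB$, with $\ord0=\infty$. By (\ref{eq:orth}), the basis $\bB^*$ gives the same number. If $x\ne0$ and $d=\ord x$, then $(x,x)$ has order $2d$, and its leading coefficient is the sum of the squares of the coefficients of the $q^db$ in $x$. In particular $(x,x)\neq0$.

\subsection{Lusztig's symmetries}

We write $T_i$ for $T''_{i,1}$ of \cite[37.1]{Lbook}, so that $T_i(E_i)=-F_iK_i$ and $T_i(E_j)=f'(i,j;-i\cdot j)^+$. It commutes with $\Omega$. A braid $g$ gives an automorphism $T_g$, and an element $w$ of the Weyl group $W$ gives $T_w$ through its positive lift. We need four facts.
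\begin{enumerate}
\item[(T1)] The subalgebras ${_i\ff}=\{x\mid T_i(x^+)\in\bU^+\}$ and ${^i\ff}=\{x\mid T_i^{-1}(x^+)\in\bU^+\}$ are the kernels of ${_ir}$ and $r_i$. Moreover $\ff={_i\ff}\oplus\theta_i\ff={^i\ff}\oplus\ff\theta_i$ (\cite[38.1]{Lbook}).
\item[(T2)] The map $T_i:{_i\ff}\to{^i\ff}$ is an isometry (\cite[38.2.1]{Lbook}).
\item[(T3)] It maps $\bB^*\cap{_i\ff}$ onto $\bB^*\cap{^i\ff}$. Given (T2), this is the dual form of the main theorem of \cite{Lbraid}.
\item[(T4)] If $s_{i_1}\cdots s_{i_l}s_j$ is reduced, then $T_{i_1}\cdots T_{i_l}(E_j)$ and $T_{i_1}^{-1}\cdots T_{i_l}^{-1}(E_j)$ lie in $\bU^+$ (\cite[40.1.2]{Lbook}).
\end{enumerate}

\subsection{Orthogonal families of root vectors}\label{sec:families}

A \emph{root vector} is an element of $\ff$ obtained from some $\theta_k$ by a chain of maps $T_i:{_i\ff}\to{^i\ff}$ and $T_i^{-1}:{^i\ff}\to{_i\ff}$. If $x\in\ff_\gamma$ is a root vector, then $\gamma\cdot\gamma=2$ and
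\begin{equation}\label{eq:sl2}
[x^+,\Omega(x^+)]=\frac{K_\gamma-K_{-\gamma}}{v-v^{-1}}.
\end{equation}
By (T2) and (T3), it also inherits from $\theta_k$ the properties
\begin{equation}\label{eq:root}
(x,x)=(1-q^2)^{-1},\qquad (1-q^2)x\in\bB^*,\qquad q(1-q^2)^2x^2\in\bB^*.
\end{equation}
In particular $\theta_i$ is the only root vector of weight $i$.

A finite family $(x_a)_{a\in J}$ of root vectors is \emph{orthogonal} if $[x_a^+,\Omega(x_{a'}^+)]=0$ whenever $a\ne a'$. For example, let $J\subset I$ and
$$W^J=\{w\in W\mid w(j)\in\NN I\text{ for all }j\in J\}.$$
By (T4), the family $(T_w\theta_j)_{j\in J}$ is orthogonal for each $w\in W^J$.

\begin{proposition}\label{prop:phi}
Let $(x_a)_{a\in J}$ be an orthogonal family with weights $\gamma_a$. Then $a\cdot a'=\gamma_a\cdot\gamma_{a'}$ is a symmetric Cartan datum on $J$. Let $\ff'$ and $\bU'$ be its algebras. The assignment $\theta_a\mapsto x_a$ defines an isometric homomorphism $\phi:\ff'\to\ff$. It extends to a homomorphism $\phi:\bU'\to\bU$ which commutes with $\Omega$ and sends $K_a$ to $K_{\gamma_a}$.
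\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:side}
Let $x_a\in\ff_{\gamma_a}$ be elements with $[x_a^+,\Omega(x_{a'}^+)]\in\bU^0$ for all $a,a'$. If $i\in I$ differs from every $\gamma_a$, then either all $x_a$ lie in ${_i\ff}$ or all $x_a$ lie in ${^i\ff}$.
\end{lemma}

\begin{proof}
Put $y=\sigma(\bar x_{a'})$. Expand $y$ in monomials and apply (\ref{eq:comm}) to one letter at a time. In the triangular decomposition, the component of $[x_a^+,y^-]$ in $\ff_{\gamma_{a'}-i}^-K_i\ff_{\gamma_a-i}^+$ is then a nonzero scalar times ${_ir}(y)^-K_i\,r_i(x_a)^+$. It vanishes by hypothesis. By \cite[1.2.14]{Lbook}, ${_ir}(y)=0$ if and only if ${_ir}(x_{a'})=0$. So for every pair $a,a'$ we have $r_i(x_a)=0$ or ${_ir}(x_{a'})=0$. Now apply (T1).
\end{proof}

\begin{lemma}\label{lem:neg}
If $0\ne y\in\ff_\gamma$ and $[y^+,F_i]=0$, then ${_ir}(y)=r_i(y)=0$ and $\gamma\cdot i\le0$.
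\end{lemma}

\begin{proof}
The first claim follows from (\ref{eq:comm}), and it gives $y\notin\ff\theta_i$. Let $\xi$ generate the integrable module of lowest weight $-\mu$, where $\mu_i=0$ and the other $\mu_j$ are large. Then $y^+\xi$ is nonzero and is killed by $F_i$. Hence the $i$-th component $\gamma\cdot i$ of its weight is at most $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
Fix $a\in J$ and suppose that $|\gamma_a|>1$. Choose $i$ with $\gamma_a\cdot i>0$. By Lemma \ref{lem:neg}, no member of the family is $\theta_i$. By Lemma \ref{lem:side}, one of $T_i^{\pm1}$ carries the family to another orthogonal family, in which $|\gamma_a|$ is smaller. Repeating this, we reach a family with $x_a=\theta_i$ for some $i$. In that family Lemma \ref{lem:neg} gives $\gamma_a\cdot\gamma_{a'}\le0$ and ${_ir}(x_{a'})=0$ for $a'\neq a$.

Define $\phi$ at first on the free algebra on $J$. For the last family we have ${_ir}\circ\phi=\phi\circ{_ar}$, and so
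$$(1-q^2)(\phi(\theta_au),\phi(u'))=(\phi(u),\phi({_ar}(u'))).$$
By (T2), this identity also holds for the original family. Since $a$ was arbitrary, induction on degree shows that $\phi$ preserves the forms. The form on $\ff$ has no nonzero isotropic vectors, so $\phi$ kills the radical and descends to $\ff'$. Thus the $x_a^+$ satisfy the Serre relations, and so do the $\Omega(x_a^+)$. The commutation relations of $\bU'$ follow from (\ref{eq:sl2}) and orthogonality.
\end{proof}

\section{Geometric realizations and regularity}

\subsection{KLR algebras}\label{sec:klr}

We recall some results from \cite{KL,R,VV}. Let $\bV$ be an $I$-graded complex vector space of dimension vector $\nu$, and put $n=|\nu|$. Let $\mathcal{L}_\nu$ be the sum of Lusztig's flag complexes on the representation space $E_\bV$. The KLR algebra is the graded $\CC$-algebra
$$\bR=\bR_\nu=\Ext^\bullet_{G_\bV}(\mathcal{L}_\nu,\mathcal{L}_\nu).$$
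It is generated by idempotents $e(\bi)$ indexed by the words of weight $\nu$, by variables $t_1,\dots,t_n$ of degree $2$, and by crossings $\tau_1,\dots,\tau_{n-1}$. It is finite over its center $Z_\nu$, which is a positively graded polynomial ring.

Modules are graded and, apart from local cohomology modules, finitely generated. The shift $q$ raises degrees by one. The anti-involution fixing the generators turns right modules into left modules. The class $[M]\in\ff_\nu$ is defined by $(\theta_\bi,[M])=\dim_qe(\bi)M$. The induction product $\circ$ is exact, preserves projectives, and satisfies $[M\circ M']=[M][M']$.

For $b\in\bB_\nu$ there is a self-dual simple module $L_b$ of class $b^*$, with projective cover $P_b$ of class $b$. Up to shift these are all the simple modules, and $\Hom(q^dP_b,\bR)\cong q^{-d}P_b$. The graded dimension of $\Hom(P_b,P_{b'})$ is $(b,b')$. Thus (\ref{eq:orth}) says:
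\begin{equation}\label{eq:pos}
\text{a nonzero map }q^{d'}P_{b'}\to q^dP_b\text{ of degree }0\text{ is invertible or has }d'>d.
\end{equation}
Consequently $\ord[M]$ is the least shift of a composition factor of $M$, and it is attained in the head of $M$.

Let $M\neq0$ have a finite minimal projective resolution $C_\bullet$. Its \emph{regularity} is
$$\reg M=\max\{d-k\mid \text{some }q^dP_b\text{ is a summand of }C_k\}.$$
By (\ref{eq:pos}), every such summand satisfies
\begin{equation}\label{eq:window}
\ord[M]\le d-k\le\reg M.
\end{equation}
We call the resolution \emph{linear} if $d=k$ for all summands. This is equivalent to $\ord[M]=\reg M=0$.

\subsection{Geometric realization of $T_i$}

Let $e_k$ be the sum of the $e(\bi)$ over the words whose first $k$ letters are $i$. Put $A_k=\bR/\bR e_k\bR$ and ${_i\bR_\nu}=A_1$, and define ${^i\bR_\nu}$ in the same way using last letters. Orient $Q$ so that $i$ is a sink. Let $\jmath:{_iE_\bV}\to E_\bV$ be the inclusion of the open set on which the arrows ending at $i$ are jointly surjective.

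\begin{theorem}[{\cite[Theorem 3.4]{Kato2}}]\label{thm:kato}
We have ${_i\bR_\nu}\cong\Ext^\bullet_{G_\bV}(\jmath^*\mathcal{L}_\nu,\jmath^*\mathcal{L}_\nu)$, and the kernel of $A_{k+1}\to A_k$ is a projective $A_{k+1}$-module. The corresponding statements hold for ${^i\bR_\nu}$, with $i$ a source.
\end{theorem}

This kernel is an idempotent ideal, so $\Tor_s^{A_{k+1}}(A_k,A_k)=0$ for $s>0$. The same vanishing follows with any $A_k$-module $M$ in the second place. Therefore $\pd_{A_k}M\le\pd_{A_{k+1}}M\le\pd_{A_k}M+1$. Since $A_{\nu_i+1}=\bR$, every ${_i\bR_\nu}$-module $M$ satisfies
\begin{equation}\label{eq:pd}
\pd_{{_i\bR_\nu}}M\le\pd_{\bR_\nu}M\le\pd_{{_i\bR_\nu}}M+\nu_i,
\end{equation}
and likewise for ${^i\bR_\nu}$.

The geometric reflection $\tilde\omega_i$ of \cite[Section 3]{XZ} matches the simple perverse sheaves which occur on the two open sets, and it induces $T_i$. By Theorem \ref{thm:kato}, it gives Kato's graded Morita equivalence
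$$\TT_i:{_i\bR_\nu}\text{-gmod}\longrightarrow{^i\bR_{s_i\nu}}\text{-gmod}.$$
It sends $L_b$ to $L_{b'}$, where $b'^*=T_i(b^*)$. Hence $[\TT_iM]=T_i[M]$. From now on, $\pd$ and $\reg$ are taken over the full KLR algebras.

\begin{theorem}\label{thm:reg}
Let $M$ be a nonzero ${_i\bR_\nu}$-module. Then $\pd M$ is finite if and only if $\pd\TT_iM$ is finite. In that case
$$\pd\TT_iM-\pd M=|s_i\nu|-|\nu|,\qquad\reg\TT_iM=\reg M.$$
In particular, $M$ has a finite linear resolution if and only if $\TT_iM$ has one.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:reg}}

Let $H^k(M)$ be the local cohomology of $M$ at the graded maximal ideal of $Z_\nu$, and let $D^kM$ be its graded dual. This is again an $\bR$-module. We call $M$ \emph{Cohen--Macaulay of dimension $r$} if $D^kM=0$ for $k\neq r$.

We use the following independence property. Suppose that two finitely generated, connected graded commutative algebras act on a graded vector space, that the actions commute, and that the space is finite over each. Then the two algebras give the same local cohomology. Indeed, modulo the annihilator of the space, their maximal ideals generate ideals with the same radical in the tensor product.

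\begin{proposition}\label{prop:dual}
Let $M$ be a nonzero $\bR_\nu$-module with $\pd M<\infty$.
\begin{enumerate}
\item[(1)] $[\Ext_\bR^{n-k}(M,\bR)]=q^{-n-\nu\cdot\nu/2}\,\sigma[D^kM]$ for all $k$.
\item[(2)] $\pd M=n-\min\{k\mid D^kM\ne0\}$, and
$$\reg M=\frac{\nu\cdot\nu}{2}+\max_k\,(k-\ord[D^kM]).$$
\item[(3)] If $M$ is Cohen--Macaulay of dimension $r$, then $\pd M=n-r$ and $\reg M=-\ord\overline{[M]}-(n-r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $S=\CC[t_1,\dots,t_n]$, and let $\bj$ be the reverse of the word $\bi$. By the basis theorem of \cite{KL}, the left $S$-module $e(\bj)\bR$ and the right $S$-module $\bR e(\bi)$ are free on the elements $\tau_u$, for $u$ in the symmetric group. Let $u_0$ be the longest element. Pair the two modules by taking the coefficient of $\tau_{u_0}$ in the product. If $\ell(u)+\ell(u')\le\ell(u_0)$, the value on $(\tau_u,\tau_{u'})$ is $1$ for $uu'=u_0$ and $0$ otherwise. So the pairing is perfect. Since $\deg\tau_{u_0}e(\bi)=n-\nu\cdot\nu/2$, we obtain
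$$\bR e(\bi)\cong q^{n-\nu\cdot\nu/2}\Hom_S(e(\bj)\bR,S).$$
Adjunction and local duality over $S$ now give
$$\Ext_\bR^{n-k}(M,\bR e(\bi))\cong q^{n-\nu\cdot\nu/2}\Ext_S^{n-k}(e(\bj)M,S)\cong q^{-n-\nu\cdot\nu/2}e(\bj)D^kM$$
as graded vector spaces. This proves (1).

(2) The projective dimension is the largest $k$ with $\Ext^k(M,\bR)\ne0$, which gives the first formula. For the second, by (1) it is enough to prove that
\begin{equation}\label{eq:regext}
\reg M=\max_k\,(-\ord[\Ext^k(M,\bR)]-k).
\end{equation}
As $\Ext^k(M,\bR)$ is a subquotient of $\Hom(C_k,\bR)$, the right side is at most $\reg M$. Conversely, take the largest $k$ for which $C_k$ has a summand $q^dP_b$ with $d-k=\reg M$. All shifts in $C_{k+1}$ are then at most $d$. By (\ref{eq:pos}) and minimality, the component $C_{k+1}\to q^dP_b$ is zero. So the summand $q^{-d}P_b$ of $\Hom(C_k,\bR)$ consists of cocycles. The coboundaries lie in the radical, so $q^{-d}L_b$ is a composition factor of $\Ext^k(M,\bR)$. This proves (\ref{eq:regext}).

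(3) Dualizing $C_\bullet$ gives
\begin{equation}\label{eq:bar}
\overline{[M]}=\sum_k(-1)^k[\Ext^k(M,\bR)].
\end{equation}
By (1), only $k=n-r$ contributes. Now apply (\ref{eq:regext}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The statement on finiteness follows from (\ref{eq:pd}). The equivalence identifies the centers of ${_i\bR_\nu}$ and ${^i\bR_{s_i\nu}}$. If $b'^*=T_i(b^*)$, then $\Hom(P_b,M)\cong\Hom(P_{b'},\TT_iM)$ as graded modules over this common center. This space is finite over both $Z_\nu$ and $Z_{s_i\nu}$. Since $\Hom(P_b,-)$ commutes with local cohomology, independence gives $[D^k\TT_iM]=T_i[D^kM]$.

By (T2), the map $T_i$ preserves $\ord$. Also $s_i\nu\cdot s_i\nu=\nu\cdot\nu$. The theorem therefore follows from Proposition \ref{prop:dual}(2).
\end{proof}

\subsection{Standard modules and simple modules}

Let $\mathcal{L}$ be a simple perverse summand of $\mathcal{L}_\nu$, up to shift, with $\jmath^*\mathcal{L}\neq0$. Put
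$$K(\mathcal{L})=\Ext^\bullet_{G_\bV}(\jmath_!\jmath^*\mathcal{L},\mathcal{L}_\nu).$$
For $\nu=mi+j$ with $m\le N=-i\cdot j$, the constant perverse sheaf gives the module $K_m$ of \cite[Section 5]{XZ}. Its class is $f(i,j;m)$.

\begin{corollary}\label{cor:Km}
We have $\pd K(\mathcal{L})=\nu_i$. If an $\bR_\gamma$-module $M$ is obtained from $K_m$ by a chain of functors $\TT_k^{\pm1}$, possibly empty, then $\pd M=|\gamma|-1$ and $\reg M=m(N-m)$.
\end{corollary}

\begin{proof}
The module $K(\mathcal{L})$ is projective over ${_i\bR_\nu}$, so $\pd K(\mathcal{L})\le\nu_i$ by (\ref{eq:pd}). Hence $D^kK(\mathcal{L})=0$ for $k<n-\nu_i$. The group $GL(V_i)$ acts freely on ${_iE_\bV}$. So $K(\mathcal{L})$ is finite over the equivariant cohomology of a point for $\prod_{j\ne i}GL(V_j)$, a polynomial ring in $n-\nu_i$ variables. Thus it is Cohen--Macaulay of dimension $n-\nu_i$.

The monomials in $f(i,j;m)$ are distinct elements of $\bB$ (\cite[14.5.4]{Lbook}). Proposition \ref{prop:dual}(3) gives $\reg K_m=m(N-m+1)-m$. Theorem \ref{thm:reg} completes the proof.
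\end{proof}

For $\nu\ne0$, the element $z=(t_1+\dots+t_n)/n$ is central. We have $\bR=\CC[z]\otimes\bR^0$, where $\bR^0\cong\bR/(z)$ is generated by the $e(\bi)$, the $\tau_k$ and the $t_k-z$. The \emph{affinization} of a simple module $L$ is $\widehat L=\CC[z]\otimes L$. It is Cohen--Macaulay of dimension $1$, and $D^1\widehat L_b\cong q^2\widehat L_b$.

\begin{corollary}\label{cor:simple}
If $b\in\bB_\nu$ and $\pd L_b<\infty$, then $\pd\widehat L_b=|\nu|-1$ and $\reg\widehat L_b=\nu\cdot\nu/2-1$.
\end{corollary}

\begin{proof}
For a simple module $L'$, the element $z$ kills $\Tor_k(L',\widehat L_b)$. So this group embeds in $\Tor_k(L',L_b)$, and $\pd\widehat L_b$ is finite. Apply Proposition \ref{prop:dual}(2).
\end{proof}

In particular, by (\ref{eq:window}), no simple module of weight $\nu\ne0$ with $\nu\cdot\nu\le0$ has finite projective dimension. In type $ADE$ all simple modules have finite projective dimension (\cite{Kato1,BKM}). There the basic algebra of $\bR_\nu/(z)$ is therefore Koszul exactly when $\nu$ is a root.

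\section{Linear projective resolutions}

\subsection{The resolutions}

The next two theorems together form our main result.

\begin{theorem}\label{thm:linear}
Let $(x_a)_{a\in J}$ be an orthogonal family, with homomorphism $\phi:\ff'\to\ff$. Let $b$ be a canonical basis element of $\ff'$ of weight $\nu'$. Put $\nu=\sum_a\nu'_a\gamma_a$ and $c=|\nu|-|\nu'|$. Then there is an $\bR_\nu$-module $M_b$ of class $\phi(b)$ whose minimal projective resolution has the form
$$0\to q^cP^c\to\cdots\to qP^1\to P^0\to M_b\to0,\qquad P^k=\bigoplus_{b'\in\bB_\nu}P_{b'}^{\oplus\beta_k(b,b')}.$$
Every $P^k$ is nonzero, and $P^0$ and $P^c$ are indecomposable. The multiplicities are determined by
$$\phi(b)=\sum_{b'\in\bB_\nu}\sum_{k=0}^c\beta_k(b,b')(-q)^k\,b',$$
and they satisfy $\beta_k(b,b')=\beta_{c-k}(\sigma b,\sigma b')$.
\end{theorem}

\begin{theorem}\label{thm:braid}
Let $g$ be a braid and $b\in\bB_\nu$, and put $J=\{j\in I\mid\nu_j>0\}$. If $T_g(b^+)\in\bU^+$, then there is an orthogonal family $(x_j)_{j\in J}$ with weights $g(j)$ such that
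$$T_g(b^+)=\pm v^s\phi(b)^+$$
for some $s\in\ZZ$. Thus Theorem \ref{thm:linear} applies, with $c=|g\nu|-|\nu|$. If $T_g=T_w$ for $w\in W$, then $w\in W^J$, and we may take $x_j=T_w\theta_j$ and $\pm v^s=1$.
\end{theorem}

Here $g(j)\cdot g(j')=j\cdot j'$, so $\ff'$ is the subalgebra of $\ff$ on $J$, and $b$ belongs to its canonical basis. Sections \ref{sec:pflinear} and \ref{sec:pfbraid} contain the proofs. Note also that whenever a chain of reflection functors can be applied to $P_b$, Theorem \ref{thm:reg} shows directly that the resulting module has a linear resolution.

\subsection{The proof of Theorem \ref{thm:linear}}\label{sec:pflinear}

A simple module $L$ is \emph{real} if $L\circ L$ is simple.

\begin{lemma}\label{lem:rootmod}
A root vector $x\in\ff_\gamma$ is the class of $\widehat L$ for a self-dual real simple module $L$. Moreover $\pd\widehat L<\infty$ and $\bar x=(-q)^{1-|\gamma|}\sigma(x)$.
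\end{lemma}

\begin{proof}
By (\ref{eq:root}), the element $(1-q^2)x$ is the class of a self-dual simple module $L$, and $L$ is real. This module is obtained from the simple module of some $\bR_k=\CC[t_1]$ by a chain of reflection functors. So $\pd L$ is finite by Theorem \ref{thm:reg}, and $\pd\widehat L$ is finite by Corollary \ref{cor:simple}. By (\ref{eq:bar}) and Proposition \ref{prop:dual}(1), we have $\bar x=(-1)^{|\gamma|-1}q^{-|\gamma|-1}\sigma(q^2x)$.
\end{proof}

We use the following published results.
\begin{enumerate}
\item[(R1)] If $L,L'$ are self-dual of weights $\gamma,\gamma'$, then the graded dual of $L\circ L'$ is $q^{\gamma\cdot\gamma'}L'\circ L$ (\cite[Theorem 2.2]{LV}).
\item[(R2)] For real simple modules $L,L'$ there is a renormalized $R$-matrix $\widehat L\circ\widehat L'\to\widehat L'\circ\widehat L$, homogeneous of some degree $\Lambda(L,L')$. The head of $L\circ L'$ and the socle of $L'\circ L$ are simple, and the specialization at $z=z'=0$ maps the first onto the second. The composite of the two $R$-matrices is a nonzero scalar times a power of $z-z'$ (\cite{KKK,KKKO1} and \cite[Section 3]{KKKO2}).
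\item[(R3)] Let $(L_a)_{a\in J}$ be real simple modules of weights $\gamma_a$, with $\Lambda(L_a,L_{a'})=\Lambda(L_{a'},L_a)=d_{aa'}$ for $a\ne a'$. Let $\bR'$ be the KLR algebra of a quiver with $d_{aa'}$ edges between $a$ and $a'$. Then the sum
$$\Delta=\bigoplus_{\mathbf{a}}\widehat L_{a_1}\circ\dots\circ\widehat L_{a_r}$$
over the words $\mathbf{a}$ of weight $\nu'$ is a graded $(\bR_\nu,\bR'_{\nu'})$-bimodule, on which $e(\mathbf{a})$ acts as the projection to the summand $\mathbf{a}$ (\cite[Section 4]{KP}).
\end{enumerate}
In (R3), the crossings of distinct letters act by $R$-matrices. By the last sentence of (R2), these can be rescaled so that the defining polynomials of $\bR'$ are exactly those of the quiver.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Write $x_a=[\widehat L_a]$ as in Lemma \ref{lem:rootmod}.

\textbf{(1)} We construct $M_b$. For $a\ne a'$ we have $[L_a\circ L_{a'}]=(1-q^2)^2\phi(\theta_a\theta_{a'})$. This class has order $0$, because $\phi$ is an isometry. So the simple head $L$ of $L_a\circ L_{a'}$ is self-dual. By (R1), the socle of $L_{a'}\circ L_a$ is $q^{-\gamma_a\cdot\gamma_{a'}}L$. By (R2), we get $\Lambda(L_a,L_{a'})=-\gamma_a\cdot\gamma_{a'}$.

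Thus (R3) applies, and $\bR'$ categorifies $\ff'$. Let $P'_b$ be the projective $\bR'_{\nu'}$-module of class $b$, and put
$$M_b=\Delta\otimes_{\bR'_{\nu'}}P'_b.$$
The functor $\Delta\otimes-$ sends $\bR'e(\mathbf{a})$ to a module of class $\phi(\theta_{\mathbf{a}})$. The $\theta_{\mathbf{a}}$ span $\ff'_{\nu'}$, so $[M_b]=\phi(b)$.

\textbf{(2)} We find the length of the resolution. Each $\widehat L_{a_1}\circ\dots\circ\widehat L_{a_r}$ has finite projective dimension. It is also free of finite rank over the ring of endomorphisms $\CC[z_1,\dots,z_r]$, so it is Cohen--Macaulay of dimension $r=|\nu'|$. The module $M_b$ is a summand of a shift of such a product, so it has both properties. By Proposition \ref{prop:dual}(3), $\pd M_b=c$.

\textbf{(3)} We find the shifts. Since $(\phi(b),\phi(b))=(b,b)\in1+q\NN[[q]]$, we have $\ord\phi(b)=0$. Likewise $\ord\phi(\sigma b)=0$. Lemma \ref{lem:rootmod}, applied to each factor of a monomial, gives
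\begin{equation}\label{eq:sym}
\overline{\phi(b)}=(-q)^{-c}\,\sigma(\phi(\sigma b)).
\end{equation}
So $\ord\overline{[M_b]}=-c$, and $\reg M_b=0$ by Proposition \ref{prop:dual}(3). By (\ref{eq:window}), the resolution is linear.

Its Euler characteristic is the stated formula for $\phi(b)$, and (\ref{eq:sym}) gives the symmetry of the $\beta_k$. The constant term of $(\phi(b),\phi(b))$ is $\sum_{b'}\beta_0(b,b')^2=1$. Hence $P^0$ is indecomposable, and by the symmetry so is $P^c$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:braid}}\label{sec:pfbraid}

The images of $b^+$ under the subwords of $g$ need not lie in $\bU^+$, so we argue with leading terms.

Choose a total group order on $\ZZ I$. Give $\ff_\alpha^-K_\mu\bU^+$ the degree $(|\alpha|,\mu)$, and order the degrees lexicographically. This defines an algebra filtration of $\bU$. In the associated graded algebra $\operatorname{gr}\bU$, all $E_i$ commute with all $F_j$.

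\begin{lemma}\label{lem:nonzero}
Let $b\in\bB_\nu$ have support $J$. Let $(Y_j)_{j\in J}$ be nonzero elements of $\operatorname{gr}\bU$ satisfying the Serre relations. Then substituting $Y_j$ for $\theta_j$ in $b$ gives a nonzero element.
\end{lemma}

\begin{proof}
Write $b=\sum_\bi c_\bi\theta_\bi$ with all $c_\bi$ regular at $v=1$, and put $\epsilon=\sum_\bi c_\bi(1)$. At $v=1$, each $(1-q^2)^{|\nu|}(\theta_\bj,\theta_\bi)$ equals $\prod_i\nu_i!$. So $\epsilon\prod_i\nu_i!$ is the rank of the free $S$-module $e(\bj)P_b$, for every word $\bj$. Since $P_b\neq0$, we have $\epsilon\ne0$.

Embed $\bU^+$ and $\bU^-$ in quantum shuffle algebras. Then $\operatorname{gr}\bU$ lies in an algebra whose basis consists of the products $(\text{word})\,K_\mu\,(\text{word})$, with structure constants in $\mathcal{A}$. At $v=1$ this algebra becomes the tensor product of a Laurent polynomial ring and two shuffle algebras over $\mathbb{Q}$. Shuffle algebras over $\mathbb{Q}$ are polynomial rings, so this is a commutative domain.

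Rescale each $Y_j$ by a power of $v-1$, so that it has a finite nonzero value $y_j$ at $v=1$. The substituted element then specializes to $\epsilon\prod_jy_j^{\nu_j}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
For $j\in J$ put $X_j=T_g(E_j)$ and $\gamma_j=g(j)$.

\textbf{(1)} The leading terms of the $X_j$ satisfy the Serre relations. By Lemma \ref{lem:nonzero},
$$\sum_j\nu_j\deg X_j=\deg T_g(b^+)=(0,0).$$
Hence every $X_j$ lies in $\bU^+\bU^0$. Apply the same equation to the opposite order on $\ZZ I$. It follows that the largest and the smallest exponent of $K$ in each $X_j$ coincide. Thus $X_j=y_j^+K_{\mu_j}$, with $y_j\in\ff_{\gamma_j}$ and $\sum_j\nu_j\mu_j=0$.

\textbf{(2)} The commutator $[X_j,\Omega(X_k)]=T_g([E_j,F_k])$ lies in $\bU^0$. It equals
$$v^{\mu_k\cdot\gamma_k}\left(v^{-\mu_j\cdot\gamma_k}y_j^+\Omega(y_k^+)-v^{-\mu_k\cdot\gamma_j}\Omega(y_k^+)y_j^+\right)K_{\mu_j-\mu_k}.$$
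The leading terms must cancel, so $\mu_j\cdot\gamma_k=\mu_k\cdot\gamma_j$. Hence $[y_j^+,\Omega(y_k^+)]=0$ for $j\neq k$, and each $y_j$ satisfies (\ref{eq:sl2}).

By the same symmetry, moving all the $K_{\mu_j}$ to the right in a monomial of weight $\nu$ in the $X_j$ produces a factor $v^e$ which does not depend on the monomial. So $T_g(b^+)$ is $v^e$ times the result of substituting $y_j^+$ for $\theta_j$ in $b$.

\textbf{(3)} Fix $j$. If $|\gamma_j|>1$, choose $i$ with $\gamma_j\cdot i>0$ and apply Lemma \ref{lem:side} to $y_j$ alone. One of $T_i^{\pm1}y_j$ lies in $\ff$, has smaller height, and satisfies (\ref{eq:sl2}). By induction, $y_j=c_jx_j$ for a root vector $x_j$ and a scalar $c_j$. By (\ref{eq:sl2}), $c_j\bar c_j=1$.

The symmetries preserve the integral form (\cite[41.1.2]{Lbook}), so the coefficients of $y_j$ in $\bB$ lie in $\mathcal{A}$. By (\ref{eq:root}), $c_j=(y_j,(1-q^2)x_j)$ is one of these coefficients. Hence $c_j\in\pm v^\ZZ$. The $x_j$ form the required family.

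Finally, $\gamma_j\in\NN I$ by step (1). If $T_g=T_w$, this says that $w\in W^J$, and the last assertion follows from (T4).
\end{proof}

\subsection{A standard module with cancellation}\label{sec:cancel}

By Corollary \ref{cor:Km}, standard modules need not have linear resolutions. One might still hope to read their Betti numbers from their classes without cancellation. This fails already for ordered products of real root modules.

First let $i\cdot j=-2$. The standard module $M_1=K_2\circ P_{\theta_j^{(3)}}$ has class
$$u=(\theta_j\theta_i^{(2)}-q\theta_i\theta_j\theta_i+q^2\theta_i^{(2)}\theta_j)\,\theta_j^{(3)}.$$
Put $b_1=\theta_i^{(2)}\theta_j^{(4)}\in\bB$. Let $\eta$ generate the integrable module of highest weight $(\lambda_i,\lambda_j)=(2,0)$. The vector $F_j^{(4)}F_i^{(2)}\eta$ is extremal. So the coefficient of $b_1$ in $u$ is the ratio of $\sigma(u)^-\eta$ to this vector. The three monomials give $0$, $[2]^2$ and $[4]$, where the middle value follows from $E_jF_iF_jF_i\eta=[2]^2F_i^{(2)}\eta$. The coefficient is therefore
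$$q^2[4]-q[2]^2=q^5-q.$$

Next let $k\cdot l=-1$, and let $M_2$ be the standard module of class
$$\theta_k^{(2)}(\theta_l\theta_k-q\theta_k\theta_l)\theta_l^{(2)}=\theta_l\theta_k^{(3)}\theta_l^{(2)}-(q+q^3+q^5)\,b_2,\qquad b_2=\theta_k^{(3)}\theta_l^{(3)}.$$

Over the disjoint union of the two quivers, $M_1\circ M_2$ is a standard module. Its minimal resolution is the product of those of $M_1$ and $M_2$. Thus $q^6P_{b_1b_2}$ occurs in it both in an even and in an odd homological degree. The coefficient of $b_1b_2$ in its class, however, is $q^2+q^4-q^8-q^{10}$.

\section{The formulas of Lusztig's symmetries in $\dot\bU$}

\subsection{The canonical basis of $\dot\bU$}

We recall some facts from \cite[Chapters 23--25]{Lbook}. Let $\lambda,\mu$ be dominant weights, and put $\zeta=\lambda-\mu$. Let $\Lambda_\lambda$ and ${^\omega\Lambda_\mu}$ be the simple integrable modules generated by a highest vector $\eta$ of weight $\lambda$ and a lowest vector $\xi$ of weight $-\mu$. Put $\mathcal{N}={^\omega\Lambda_\mu}\otimes\Lambda_\lambda$, where $F_i$ acts by $F_i\otimes K_{-i}+1\otimes F_i$.

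The module $\mathcal{N}$ is generated by the vector $\xi\otimes\eta$ of weight $\zeta$, subject to the relations that all $E_i^{\mu_i+1}$ and $F_i^{\lambda_i+1}$ kill it. Its bar involution fixes $m\otimes\eta$ for every bar-invariant $m$. Let $\mathcal{N}_0$ be the $\ZZ[q]$-span of the tensors of canonical basis vectors. The canonical basis $\bB(\mathcal{N})$ consists of the bar-invariant elements congruent to such a tensor modulo $q\mathcal{N}_0$, and $0$ is the only bar-invariant element of $q\mathcal{N}_0$. Let $\dot\bB$ be the canonical basis of $\dot\bU$. The nonzero vectors $b(\xi\otimes\eta)$ with $b\in\dot\bB1_\zeta$ are distinct and form $\bB(\mathcal{N})$. Each such $b$ acts nontrivially for large $\lambda,\mu$.

The symmetries also act on integrable modules, with $T_i(um)=T_i(u)T_i(m)$. Let $A$ be a product of operators $T_i^{\pm1}$ and elements of $\dot\bU$. It commutes with module homomorphisms. So expanding $A(\xi\otimes\eta)$ in $\bB(\mathcal{N})$ for all $\lambda,\mu$ gives a well-defined, possibly infinite, expansion
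$$A1_\zeta=\sum_{b'\in\dot\bB1_\zeta}c_{b'}\,b',$$
which holds on all integrable modules. We call $A$ \emph{alternating} if, for every $\zeta$, all $c_{b'}$ lie in
$$\mathcal{P}=\NN[-v,-v^{-1}].$$

For an orthogonal family, the canonical basis $\dot\bB'$ of $\dot\bU'$ acts on $\bU$-modules through $\phi$. For the family $(\theta_j)_{j\in J}$ with $J\subset I$, we denote this basis by $\dot\bB_J$ and omit $\phi$.

\begin{theorem}\label{thm:dot}
\begin{enumerate}
\item[(1)] For every orthogonal family and every $b\in\dot\bB'$, the operator $\phi(b)$ is alternating.
\item[(2)] For $J\subset I$, $b\in\dot\bB_J$ and $w,w'\in W^J$, the operator $T_w\,b\,T_{w'}^{-1}$ is alternating.
\end{enumerate}
In particular, $T_w(b)$ is alternating for $b\in\dot\bB_J$ and $w\in W^J$, and $T_wT_{w'}^{-1}$ is alternating for all $w,w'\in W$.
\end{theorem}

We prove this in Section \ref{sec:pfdot} by applying Theorem \ref{thm:linear} to a larger quiver.

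\subsection{Thickening}

The two lemmas of this subsection adapt the construction of \cite{FH}. We include proofs of the forms that we need.

Let $\xi_w\in{^\omega\Lambda_\mu}$ be the extremal canonical basis vector attached to $w\in W$. The Demazure modules $\bU^-\xi_w$ span ${^\omega\Lambda_\mu}$. By \cite[Section 8.2]{Kas}, for $b\in\bB$ each of $b^\pm$ sends an extremal canonical basis vector to a canonical basis vector or to $0$.

\begin{lemma}\label{lem:based}
For $b\in\bB$ and $w\in W$, we have $b^-(\xi_w\otimes\eta)\in\bB(\mathcal{N})\cup\{0\}$.
\end{lemma}

\begin{proof}
Regard $\ff$ as a Verma module, and define $\iota:\ff\to\ff\otimes\Lambda_\lambda$ by $\iota(u)=u^-(1\otimes\eta)$. Give $\Lambda_\lambda$ the form with $(\eta,\eta)=1$ and $(F_im,m')=(m,vK_{-i}E_im')$. Its canonical basis is orthonormal modulo $q$ (\cite[19.3.3]{Lbook}). For the product form on $\ff\otimes\Lambda_\lambda$, the adjoint of $F_i$ is $(1-q^2)^{-1}\partial_i$, where
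$$\partial_i={_ir}\otimes K_{-i}+(v-v^{-1})\,1\otimes K_{-i}E_i.$$
A direct calculation gives $\partial_iF_j=v^{i\cdot j}F_j\partial_i+\delta_{ij}$ and $\partial_i(1\otimes\eta)=0$. Hence $\partial_i\circ\iota=\iota\circ{_ir}$, and $\iota$ is an isometry.

By positivity of the comultiplication (\cite[14.4.13]{Lbook}), the coefficients of $\iota(b)$ in the tensor basis lie in $\NN[v,v^{-1}]$. As its norm is $1$ modulo $q$, the element $\iota(b)$ is a single basis tensor plus a $q\ZZ[q]$-combination of basis tensors. Apply the $\bU^-$-linear map $u\otimes m\mapsto u^-\xi_w\otimes m$. We find that $b^-(\xi_w\otimes\eta)$ is congruent modulo $q\mathcal{N}_0$ to a basis tensor or to $0$. It is also bar-invariant, which proves the lemma.
\end{proof}

Add a vertex $\infty$ with $i\cdot\infty=-\lambda_i$, and mark the objects attached to the new quiver by a tilde. Let $\tilde\eta$ be a highest vector for the fundamental weight at $\infty$. It is $\bU$-invariant, and we identify $\eta$ with the extremal vector $F_\infty\tilde\eta$. Extend $\mu$ by $\mu_\infty=0$. Then $\mathcal{N}$ and ${^\omega\Lambda_\mu}\otimes\tilde\eta$ are $\bU$-submodules of the integrable $\tilde\bU$-module
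$$\tilde{\mathcal{N}}={^\omega\tilde\Lambda_\mu}\otimes\tilde\bU\tilde\eta,$$
and $F_\infty(m\otimes\tilde\eta)=m\otimes\eta$ for $m\in{^\omega\Lambda_\mu}$. The tensor bases and the bar involutions are compatible, so $\bB(\mathcal{N})\subset\bB(\tilde{\mathcal{N}})$. Put $\tilde\bB_1=\tilde\bB\cap\ff\theta_\infty\ff$.

\begin{lemma}\label{lem:thick}
The set of nonzero vectors $\tilde b^-(\xi_w\otimes\tilde\eta)$, with $\tilde b\in\tilde\bB_1$ and $w\in W$, is $\bB(\mathcal{N})$.
\end{lemma}

\begin{proof}
These vectors lie in $\mathcal{N}$. By Lemma \ref{lem:based} for $\tilde\bU$, they also lie in $\bB(\tilde{\mathcal{N}})$. So they belong to $\bB(\mathcal{N})$. They exhaust it, because they span $\bU^-({^\omega\Lambda_\mu}\otimes\eta)=\mathcal{N}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dot}}\label{sec:pfdot}

Put
$$\Xi=\{(-v)^s\,\xi_w\otimes\tilde\eta\mid s\in\ZZ,\ w\in W\}.$$
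By \cite[5.2.2]{Lbook}, this set is stable under $T_i^{\pm1}$ for $i\in I$.

\begin{proposition}\label{prop:core}
Suppose that $x_a\in\ff$ $(a\in J)$ and $x_\infty\in\ff\theta_\infty\ff$ together form an orthogonal family in $\tilde\ff$, with homomorphism $\phi$. Let $m_0\in\Xi$ be killed by $\phi(F_a)$ for all $a\in J$, and put $m_1=\phi(F_\infty)m_0$. Let $\bU'$ be the quantum group on $J$. Then $\phi(b)m_1$ is a $\mathcal{P}$-combination of $\bB(\mathcal{N})$ for every $b\in\dot\bB'$.
\end{proposition}

\begin{proof}
For $a\in J$, the height reduction of Section \ref{sec:families} gives $x_a=T_h\theta_k$, with $k\in I$ and $h$ a braid on $I$. So $\tilde{\mathcal{N}}$ is integrable over $\bU'$. The symmetry $T_a$ of $\bU'$ acts on it as $T_hT_kT_h^{-1}$, and hence preserves $\Xi$.

Let $-\mu'$ be the $\bU'$-weight of $m_0$, and put $\lambda'_a=-\gamma_a\cdot\gamma_\infty$. Carry out the thickening for $\bU'$, $\lambda'$ and $\mu'$, and mark its objects by a prime. The domain of $\phi$ is then $\tilde\bU'$. There is a $\bU'$-linear map
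$$p_0:{^\omega\Lambda'_{\mu'}}\otimes\tilde\eta'\to\tilde{\mathcal{N}},\qquad\xi'\otimes\tilde\eta'\mapsto m_0.$$
It commutes with the $T_a$, so $p_0(\Xi')\subset\Xi$.

The vector $m_1$ has weight $\lambda'-\mu'$. It is killed by $\phi(E_a)^{\mu'_a+1}$, because $\phi(E_a)$ commutes with $\phi(F_\infty)$. By integrability it is also killed by $\phi(F_a)^{\lambda'_a+1}$. So there is a $\bU'$-linear map $p_1:\mathcal{N}'\to\tilde{\mathcal{N}}$ sending $\xi'\otimes\eta'$ to $m_1$. We have $p_1F_\infty=\phi(F_\infty)p_0$, since both sides commute with the $E_a$ and agree on $\xi'\otimes\tilde\eta'$.

Now $\phi(b)m_1=p_1(b(\xi'\otimes\eta'))$. By Lemma \ref{lem:thick} for $\bU'$, the vector $b(\xi'\otimes\eta')$ is $0$ or has the form $\tilde b^-m$, with $\tilde b\in\tilde\bB'_1$ and $m\in\Xi'$. In the second case
$$\phi(b)m_1=\phi(\tilde b^-)\,p_0(m),\qquad p_0(m)\in\Xi.$$
By Theorem \ref{thm:linear}, the element $\phi(\tilde b^-)=\Omega(\phi(\sigma\tilde b)^+)$ is an $\NN[-v]$-combination of $\tilde\bB_1^-$. Lemma \ref{lem:thick} for $\bU$ completes the proof.
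\end{proof}

\begin{lemma}\label{lem:mikado}
For all $w,w'\in W$, the element $T_wT_{w'}^{-1}\theta_\infty$ is a root vector of $\tilde\ff$.
\end{lemma}

\begin{proof}
By (T4), $y=T_{w'}^{-1}\theta_\infty$ is a root vector. We claim that ${_ir}(y)=0$ for all $i\in I$. If $\ell(w's_i)<\ell(w')$, then $T_iy=T_{w's_i}^{-1}\theta_\infty$ lies in $\tilde\ff$, and (T1) applies. Otherwise $T_{w'}(F_i)$ lies in $\bU^-$, so it commutes with $E_\infty$. Then $[y^+,F_i]=0$, and (\ref{eq:comm}) applies. It follows that $(u\tilde\ff,y)=0$ for every $u\in\ff$ of nonzero weight.

The relation $(u\tilde\ff,y)=0$ is preserved by $T_k$ whenever $u$ and $y$ lie in ${_k\tilde\ff}$. Indeed,
$$T_k(u)\tilde\ff\subset T_k(u\cdot{_k\tilde\ff})+\tilde\ff\theta_k,$$
and $T_ky$ is orthogonal to both summands by (T1) and (T2).

We now show that $T_wy\in\tilde\ff$ by induction on $\ell(w)$. Assume this for all elements of length at most $\ell(w)$, and let $\ell(s_iw)>\ell(w)$. Put $u=T_w^{-1}\theta_i\in\ff$. Apply the letters of a reduced word for $w$ in turn. The images of $u$ stay in $\ff$ by (T4), and those of $y$ stay in $\tilde\ff$ by induction. Hence $(\theta_i\tilde\ff,T_wy)=0$, which means that $T_wy\in{_i\tilde\ff}$. Thus $T_{s_iw}y\in\tilde\ff$.
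\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dot}]
It suffices to expand the image of $\xi\otimes\eta$ for all $\lambda,\mu$.

(1) Adjoin $x_\infty=\theta_\infty$ to the family, and take $m_0=\xi\otimes\tilde\eta$. Then $m_1=\xi\otimes\eta$, and Proposition \ref{prop:core} applies.

(2) Take
$$x_j=T_w\theta_j\quad(j\in J),\qquad x_\infty=T_wT_{w'}^{-1}\theta_\infty,\qquad m_0=T_wT_{w'}^{-1}(\xi\otimes\tilde\eta).$$
The $x_j$ and $x_\infty$ are root vectors by (T4) and Lemma \ref{lem:mikado}. For $j\in J$, the element $T_{w'}(F_j)$ lies in $\bU^-$. So it commutes with $E_\infty$ and kills $\xi\otimes\tilde\eta$. Applying $T_wT_{w'}^{-1}$, we see that the family is orthogonal and that $\phi(F_j)m_0=0$. Finally $\phi(b)m_1=T_w\,b\,T_{w'}^{-1}(\xi\otimes\eta)$, and Proposition \ref{prop:core} applies again.
\end{proof}

\subsection{The condition on $w$}\label{sec:last}

An arbitrary element of $\dot\bB$ need not have an alternating image, even up to sign. Let $i\cdot j=-2$ and $y=T_i\theta_j$. The element $E_jE_i1_{s_i\zeta}$ lies in $\dot\bB$. By (\ref{eq:comm}), its image under $T_i$ is
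$$-y^+F_iK_i1_\zeta=-v^{\zeta_i}\left(F_iy^+-\frac{K_{-i}\,{_ir}(y)^+}{v-v^{-1}}\right)1_\zeta.$$
For $b\in\bB_{2i+j}$ we have
$$F_ib^+(\xi\otimes\eta)=b^+\xi\otimes F_i\eta+v^{-\lambda_i}F_ib^+\xi\otimes\eta.$$
By (\ref{eq:comm}), the last term lies in $q\mathcal{N}_0$ when $\zeta_i$ is large. For such $\zeta$, the elements $F_ib^+1_\zeta$ therefore belong to $\dot\bB$.

On the other hand, ${_ir}(y)$ is a nonzero multiple of $f'(i,j;1)=\theta_i\theta_j-q^2\theta_j\theta_i$. So the coefficients of $E_jE_i1_\zeta$ and $E_iE_j1_\zeta$ in the image are nonzero and have ratio $-q^2$. They cannot both lie in $\mathcal{P}$, nor both in $-\mathcal{P}$.

\end{document}
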